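\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\od}{\mathrm{od}}

\begin{document}
\title{Algebraic quantization of conductance in gapped multilayers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible Hall responses of a gapped, topologically ordered, periodic stack of interacting layers, each of which conserves its own charge. Such a three-dimensional system may have $e^{O(L)}$ ground states, and the known quantization theorems then say nothing. We prove that the generating function of the interlayer Hall conductances is a ratio of integer polynomials. Hence the Hall conductivity is rational, and each individual conductance is algebraic. The Mahler measure of the denominator bounds the growth of the degeneracy from below. Conversely, every such ratio that is symmetric and has no pole on the unit circle occurs in a lattice model with finite-dimensional sites. In particular, irrational quantized conductances exist.
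\end{abstract}
\maketitle

\section{Setup and Results}

\subsection{Preamble}
Avron and Seiler \cite{AS} and Niu, Thouless and Wu \cite{NTW} related the Hall conductance of interacting electrons to a curvature on the torus of fluxes. Hastings and Michalakis \cite{HM} deduced its quantization from a spectral gap. Bachmann, Bols, De Roeck and Fraas gave a short proof in \cite{BBDF} and treated degenerate ground states in \cite{Rat}: if their number $p$ does not depend on the size $L$, the conductance lies within $O(L^{-\infty})$ of $\Z/p$. In the infinite plane, bounded degeneracy is replaced by invertibility \cite{KS} or by finiteness of the set of anyons \cite{BCFO,Dr}.

In three dimensions these results lose their content. A stack of $L$ Laughlin layers already has $p=3^L$, and every real number lies within $3^{-L}$ of $\Z/p$. Moreover, rationality itself is expected to fail. For multilayer states \cite{QJM}, Chern--Simons theory with an infinite $K$-matrix predicts irrational charges and statistics \cite{NPS,Ma}. These states are examples of fracton order, and they were recently proposed for twisted van der Waals multilayers \cite{Jin}. Their analysis starts from a trial state or an effective theory. It leaves open which responses a microscopic Hamiltonian can have, and whether any quantization law survives.

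This paper answers both questions for stacks with arbitrary short-range interlayer interactions and no interlayer tunnelling. The fraction of two integers is replaced by a fraction of two integer polynomials. Up to a symmetry and a regularity condition, nothing further is required. No anyon theory or effective action is assumed: the polynomial that plays the role of the $K$-matrix comes out of the proof.

\subsection{Quantum lattice systems}
Let $\Gamma=(\Z/L\Z)^3$ with the sup-distance, where $8$ divides $L$. Layer $j$ is the set $\{x_3=j\}$. Each site carries a finite-dimensional spin and finitely many fermionic modes. All observables are even. Let $\E_{x,r}$ be the trace-preserving conditional expectation onto the cube of radius $r$ about $x$. We say that $A$ is \emph{localized at $x$ with size $a$} and rate $\lambda$ if
\[
\|A\|\le a,\qquad \|A-\E_{x,r}A\|\le a e^{-\lambda r}\quad (r\ge0).
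\]
The on-site charges $q_x$ have integer spectrum and norm at most $\bar q$. For $X\subset(\Z/L\Z)^2$, we write $Q_{X,j}$ for the charge in $X\times\{j\}$. The Hamiltonian is $H=\sum_x h_x$, where
\begin{enumerate}
\item $h_x$ is self-adjoint and localized at $x$ with size $J$ and rate $\lambda$;
\item $h_x$ commutes with the total charge of each layer;
\item the shift in $x_3$ maps $h_x,q_x$ to $h_{x+e_3},q_{x+e_3}$.
\end{enumerate}
No translation invariance within the layers is needed.

\subsection{Hamiltonians with fluxes}
For $\alpha=1,2$, let $Q^\alpha_j$ be the charge in the half $0\le x_\alpha<L/2$ of layer $j$. To thread a flux $\phi$ through this layer alone, replace $h_x$ by $e^{-i\phi Q^\alpha_j}h_xe^{i\phi Q^\alpha_j}$ whenever $|x_\alpha|<L/4$. Denote the derivative at $\phi=0$ by $\partial^\alpha_j$, so that
\[
J^\alpha_j:=\partial^\alpha_jH=\sum_{|x_\alpha|<L/4} i[h_x,Q^\alpha_j].
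\]
Both of our assumptions concern zero flux only.

\begin{assumption}[Gap]\label{a:gap}
The $p$ lowest eigenvalues of $H$, counted with multiplicity, lie at least $\gamma>0$ below the rest of the spectrum.
\end{assumption}
Let $P$ be the corresponding projection, $P^\perp=1-P$ and $\omega(O)=p^{-1}\Tr PO$.

\begin{assumption}[Topological order]\label{a:tqo}
For some $w\le L^{1/6}$ and $\epsilon\ge0$, we have $\|POP-\omega(O)P\|\le\epsilon\|O\|$ for every $O$ supported in a cube of side $w$.
\end{assumption}
We set
\[
\delta=\epsilon+e^{-w},\qquad s=L^{-1}\log p .
\]
Unless stated otherwise, $C,c,\mu>0$ depend only on $J,\lambda,\gamma,\bar q$.

In units of $e^2/h$, the Hall conductance between layers $j$ and $k$ is the adiabatic curvature
\[
\sigma_{jk}=2\pi i\,\omega\big([\partial^1_jP,\partial^2_kP]\big).
\]
For $j\ne k$, it is the Hall drag. It depends only on $k-j$, and we write
\[
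\sigma(n)=\sigma_{j,j+n},\qquad S(z)=\sum_{-L/2<n\le L/2}\sigma(n)z^n .
\]
The Hall conductivity per layer is $S(1)=L^{-1}\sum_{j,k}\sigma_{jk}$.

\subsection{Results}
Let $\mathcal R$ be the set of $F\in\mathbb Q(z)$ that satisfy $F(z)=F(1/z)$ and have no pole on the unit circle. We write $F=N/K$ with $N,K$ coprime in $\Z[z,z^{-1}]$. The logarithmic Mahler measure is $m(f)=\int_0^1\log|f(e^{2\pi i\theta})|\,d\theta$.

\begin{thm}\label{t:finite}
Let Assumptions \ref{a:gap} and \ref{a:tqo} hold with $L\ge C$ and $\delta\le L^{-C}e^{-C(1+s)^2}$. Then there is $F=N/K\in\mathcal R$ with
\[
\sup_{|z|=1}|S(z)-F(z)|\le\delta^{c}.
\]
The exponents in $N$ and $K$ are at most $C(1+s)$ in modulus, and their coefficients are at most $e^{C(1+s)}$ in modulus.
\end{thm}

For bounded $s$, the whole response is thus pinned to one of finitely many functions. Call a sequence of systems with $L\to\infty$ \emph{admissible} if $J,\lambda,\gamma,\bar q$ are fixed, $s$ is bounded and $\delta=O(L^{-\infty})$. The numbers $\sigma(n)$ always converge along a subsequence, by (\ref{decay}) below.

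\begin{thm}\label{t:limit}
Suppose that $\sigma(n)\to\sigma_\infty(n)$ for every $n$ along an admissible sequence.
\begin{enumerate}
\item The function $F(z)=\sum_n\sigma_\infty(n)z^n$ belongs to $\mathcal R$, and $S-F=O(L^{-\infty})$ on the unit circle. In particular, the Hall conductivity $F(1)$ is rational and every $\sigma_\infty(n)$ is algebraic.
\item If $F=N/K$ in lowest terms, then $p\ge c_F\,e^{L\,m(K)}$ for large $L$, with $c_F>0$ depending only on $F$.
\end{enumerate}
\end{thm}

Part (2) replaces the two-dimensional rule that a denominator $q$ requires $q$ ground states.

\begin{thm}\label{t:model}
Every $F\in\mathcal R$ is the limit in Theorem \ref{t:limit} of an admissible sequence of translation invariant systems, with a site dimension that does not depend on $L$. If $F=1/(K(z)K(1/z))$ with $K\in\Z[z,z^{-1}]$, the sequence attains the growth rate in Theorem \ref{t:limit}(2).
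\end{thm}

The set of Hall responses of admissible sequences is therefore exactly $\mathcal R$. For example, $F=1/(z+3+z^{-1})$ is the response predicted in \cite{NPS,Ma}. It has conductivity $1/5$ and
\[
\sigma_\infty(n)=\frac{(-1)^n}{\sqrt5}\Big(\frac{3-\sqrt5}{2}\Big)^{|n|}.
\]
A lattice model with rotor variables was proposed for this phase in \cite{Ma}, where the gap is obtained from field theory. The degeneracy of the corresponding field theories was computed in \cite{CLM}.

\subsection{The rationale for the assumptions}
Assumption \ref{a:tqo} is the local indistinguishability used for the fractional effect in \cite{HM,BBDF,Rat}, imposed on cubes of slowly growing size. Bounded $s$ is the natural regime in three dimensions. Haah \cite{Haah} proved $\log p=O(L)$ under an exact form of topological order; see \cite{Kim,FHKK} for related bounds. We assume this growth and do not derive it from the gap. Theorem \ref{t:finite} tolerates $s$ up to a small power of $L$ when $\epsilon\le e^{-w}$ and $w\sim L^{1/6}$.

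Conservation of the layer charges is what makes $\sigma(n)$ meaningful, and the proofs use it in an essential way. We do not decide whether the conductivity is rational for every fracton phase with tunnelling. The models of Theorem \ref{t:model} have exponentially decaying interactions, and we do not claim finite range.

\section{Preliminaries}

\subsection{Lieb--Robinson bounds and consequences}
We use two standard bounds; see \cite{NSY} for spins and \cite{NSYf} for fermions. Rates of localization may be lowered by fixed factors without mention. First, if $A$ is localized at $x$ with size $a$, then $\tau_t(A)=e^{itH}Ae^{-itH}$ satisfies
\begin{equation}\label{LR}
\|\tau_t(A)-\E_{x,r}\tau_t(A)\|\le Ca\,e^{C|t|-cr}.
\end{equation}

Second, let $r\le L^{1/6}$. Consider a generator made of on-site terms and at most one further term per site, of norm at most $Cr$ and supported within distance $r$ of that site. For times up to $2\pi$, the Lieb--Robinson series for operators at distance $L/5$ is bounded by
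\[
CL^C\sum_{n\ge L/10r}\frac{(Cr^4)^n}{n!}\le Ce^{-\sqrt L}.
\]
Duhamel's formula gives the following consequence.
\begin{itemize}
\item[(LR)] Changing such a generator by $Y$, supported at distance at least $L/5$ from the support of $X$, changes the evolved $X$ by at most $C\|X\|\|Y\|e^{-\sqrt L}$.
\end{itemize}

Finally, let $X$ be a rectangle. An operator that conserves the layer charges commutes with $Q_{X,j}$ unless its support meets both $X\times\{j\}$ and the rest of layer $j$. Write $h_x$ as a telescoping sum of the $\E_{x,r}h_x$, which also conserve these charges. It follows that
\begin{equation}\label{current}
i[h_x,Q_{X,j}]\ \text{ is localized at $x$ with size }\ Ce^{-c\,d(x,\partial X\times\{j\})}.
\end{equation}

\subsection{Quasi-adiabatic generators}
Put $A^\od=PAP^\perp+P^\perp AP$. Let $\I(A)$ be the unique operator with $\I(A)=\I(A)^\od$ and $i[H,\I(A)]=A^\od$. Then
\[
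\I(i[H,A])=A^\od,\qquad \partial P=-i[\I(\partial H),P],\qquad \omega([A,B])=\omega([A^\od,B^\od]).
\]
The last identity follows from cyclicity of the trace on $\Ran P$. With the antisymmetric form $\Omega(A,B)=2\pi i\,\omega([\I(A),\I(B)])$, we obtain
\[
\sigma_{jk}=\Omega(J^1_j,J^2_k).
\]
The next lemma is the Gaussian version of quasi-adiabatic continuation \cite{HW}. It uses only (\ref{LR}) and the gap.

\begin{lemma}\label{l:local}
Let $A=A^*$ be localized at $x$ with size $a$, and let $r\ge1$. Then $\|\I(A)\|\le Ca$. There is a self-adjoint $\I_r(A)$, supported within distance $r$ of $x$, with
\[
\|\I_r(A)\|\le Car,\qquad \|\I_r(A)^\od-\I(A)\|\le Cae^{-cr}.
\]
It conserves the layer charges if $A$ does.
\end{lemma}
\begin{proof}
Let $g_u$ be the centred Gaussian density of variance $2u$, and put $W_u(t)=-\operatorname{sgn}(t)\int_{|t|}^\infty g_u$. Then
\[
\int W_u(t)e^{itE}dt=\frac{1-e^{-uE^2}}{iE},\qquad \|W_u\|_1\le C\sqrt u,\qquad \int|W_u(t)|e^{C|t|}dt\le C'e^{C'u}.
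\]
Choose a smooth $\chi$ that vanishes for $|E|\le\gamma/2$ and equals $1$ for $|E|\ge\gamma$. For $u\ge0$, the function $\chi(E)e^{-uE^2}/E$ has $H^1$ norm at most $Ce^{-cu}$. So its Fourier transform obeys the same bound in $L^1$.

In an eigenbasis of $H$, the map $\I$ divides off-diagonal matrix elements by $iE$, where $E$ is an energy difference and $|E|\ge\gamma$. Thus the case $u=0$ bounds $\|\I(A)\|$. For general $u$, the off-diagonal part of $\int W_u(t)\tau_t(A)dt$ is within $Cae^{-cu}$ of $\I(A)$. Define $\I_r(A)=\E_{x,r}\int W_u(t)\tau_t(A)dt$ with $u=\kappa r$. For a small constant $\kappa$, (\ref{LR}) shows that applying $\E_{x,r}$ costs at most $Cae^{-cr}$.
\end{proof}

If $A,B$ are localized at $x,y$ with sizes $a,b$, then $\I_r(A)$ and $\I_r(B)$ commute for $2r<d(x,y)$. Hence
\begin{equation}\label{cluster}
|\Omega(A,B)|\le Cab\,e^{-c\,d(x,y)};
\end{equation}
compare \cite{Wat}. Summing with the help of (\ref{current}) gives
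\begin{equation}\label{decay}
|\sigma(n)|\le Ce^{-\mu|n|},\qquad |n|\le L/2 .
\end{equation}

\begin{lemma}\label{l:sym}
$|\sigma_{jk}-\sigma_{kj}|\le Ce^{-cL}$.
\end{lemma}
\begin{proof}
All equalities in this proof hold up to $Ce^{-cL}$. Let $X_1,\dots,X_4$ be the four squares of side $L/4$ that meet at the origin, numbered like the quadrants. Put
\[
J_{a,j}=\sum_{|x_1|,|x_2|<L/8}i[h_x,Q_{X_a,j}],\qquad \beta_{ab}=\Omega(J_{a,j},J_{b,k}),\qquad \hat\beta_{ab}=\beta_{ab}+\beta_{ba}.
\]
Charge conservation gives $\sum_aJ_{a,j}=0$, so $\sum_b\hat\beta_{ab}=0$.

Opposite squares are close to each other only near the origin. For them, (\ref{current}) and (\ref{cluster}) give
\[
\beta_{ab}=\Omega\big(i[H,Q_{X_a,j}],i[H,Q_{X_b,k}]\big)=2\pi i\,\omega([Q_{X_a,j},Q_{X_b,k}])=0 .
\]
The same two bounds give $\sigma_{jk}=\sum\beta_{ab}$ and $\sigma_{kj}=-\sum\beta_{ba}$, with sums over $a\in\{1,4\}$ and $b\in\{1,2\}$. Therefore
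\[
\sigma_{jk}-\sigma_{kj}=\hat\beta_{11}+\hat\beta_{12}+\hat\beta_{14}+\hat\beta_{24}=-\hat\beta_{13}+\hat\beta_{24}=0.\qedhere
\]
\end{proof}

\subsection{Mahler measure}
The measure $m$ is additive on products, and it is nonnegative on nonzero integer Laurent polynomials. Let $\|f\|_1$ be the sum of the moduli of the coefficients. If the exponents of $f$ span an interval of length $d$, then \cite{Mah}
\begin{equation}\label{mahler}
e^{m(f)}\le\|f\|_1\le2^de^{m(f)} .
\end{equation}

\section{Proofs}

Threading a flux quantum through one layer, in either direction, gives unitaries $u_j$ and $v_k$ on the ground state space. They commute up to $e^{2\pi i\sigma_{jk}}$. For bounded $p$, one concludes by taking a determinant \cite{Rat}. This multiplies the error by $p$, so it is useless here.

Instead we use that there are $L$ operators of each kind. The $v_k$ can read off an integer pattern of fluxes from the phases it produces. There are $M^L$ patterns of height $M$, but only $e^{sL}$ states. So for a large constant $M$, two patterns produce almost the same phases. Their difference is an approximate integer recurrence for $\sigma$, and comparing different precisions shows that all these recurrences come from one fraction. This arithmetic step follows the pigeonhole method of Thue and Pisot \cite[Ch.~I]{Sal}.

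Until the end of the proof of Theorem \ref{t:finite}, we assume $L\ge C$ and $\delta\le L^{-C}$. We write $A\approx B$ if $\|A-B\|\le CL^C\delta^c$. Since $\delta\ge e^{-w}$ and $w\le L^{1/6}$, errors of order $e^{-cw}$ and $e^{-\sqrt L}$ are of this form.

\subsection{Flux unitaries}
The construction is that of \cite{Rat}. We give the proofs because our estimates must be uniform in $p$.

\begin{lemma}\label{l:sep}
Let $X_1,\dots,X_n$, with $n\le4$, have supports at mutual distances at least $L/4$. Suppose that they are unitary and $[\prod_aX_a,P]\approx0$. Then $[X_a,P]\approx0$ for all $a$. The same holds if they are self-adjoint, of norm at most $CL^C$, and $[\sum_aX_a,P]\approx0$.
\end{lemma}
\begin{proof}
Shift the lowest eigenvalue of $H$ to zero. Assumption \ref{a:tqo}, applied to truncations of the $h_x$, gives $HP\approx0$. Let $X=\prod_aX_a$. Up to exponentially small errors, each $h_x$ commutes with all but at most one of the $X_a$. Hence $X^*HX-H\approx\sum_a(X_a^*HX_a-H)$, and so
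\[
0\le\gamma\sum_aPX_a^*P^\perp X_aP\le\sum_aPX_a^*HX_aP\approx PX^*HXP\approx0 .
\]
Thus $P^\perp X_aP\approx0$, and likewise for $X_a^*$.

In the self-adjoint case, apply this to $e^{i\theta X_a}$ with $\theta^{-1}=4(1+\max_a\|X_a\|)$. Then recover $X_a$ from the power series of the logarithm.
\end{proof}

\begin{prop}\label{p:weyl}
There are unitaries $u_j,v_k$ on $\Ran P$ such that
\[
v_ku_j\approx e^{2\pi i\sigma_{jk}}u_jv_k,\qquad v_kv_l\approx v_lv_k .
\]
\end{prop}
\begin{proof}
Let $r=\lfloor w/20\rfloor$ and $Q=Q^1_j$. Let $B^-$ be the sum of $\I_r(i[h_x,Q])$ over all $x$ within distance $r$ of the line $\{x_1=0,\,x_3=j\}$. Define $B^+$ in the same way from the line $\{x_1=L/2,\,x_3=j\}$, and put $\bar Q=Q-B^--B^+$.

By Lemma \ref{l:local} and (\ref{current}), $(B^-)^\od\approx\I(J^1_j)$ and $\bar Q^\od\approx0$. Assumption \ref{a:tqo} then gives $\bar QP\approx\omega(\bar Q)P$. Set
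\[
U^\pm=e^{2\pi i(Q-B^\pm)} .
\]
Charges outside the support of $B^\pm$ have integer spectrum and drop out. So $U^\pm$ is supported within $2r$ of its line, and $U^-U^+=e^{2\pi i\bar Q}$. Lemma \ref{l:sep} gives $[U^\pm,P]\approx0$. Define $Q',B'^\pm,\bar Q',V^\pm$ in the same way, using direction $2$ and layer $k$. Let $u_j$ and $v_k$ be the unitary parts of $PU^-P$ and $PV^-P$.

On $\Ran P$, the operator $V^-$ agrees up to our errors with a phase times $(V^+)^*$. The latter commutes with the operator $V^-$ of every layer. This proves $v_kv_l\approx v_lv_k$.

For the first relation, let $B_0$ consist of the terms of $B^-$ with $|x_2|<L/4$. Let $B_0'$ consist of the terms of $B'^-$ with $|x_1|<L/4$. By charge conservation, $i[\bar Q',\bar Q]$ is a sum of four operators, one at each crossing of the cuts. Each is supported in a cube of side $w$. The one at the origin is
\[
\Xi=i[G,Q-B_0],\qquad G=Q'-B'_0 .
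\]
Lemma \ref{l:sep} and Assumption \ref{a:tqo} give $\Xi P\approx\omega(\Xi)P$. Since $\omega([\bar Q',B_0])\approx0\approx\omega([B_0',\bar Q])$, both $\omega([Q',B_0])$ and $\omega([B'_0,Q])$ are $\approx\omega([B'_0,B_0])$. Therefore
\[
\omega(\Xi)\approx i\,\omega([B_0,B'_0])=i\,\omega([B^-,B'^-])\approx\sigma_{jk}/2\pi .
\]

Let $V_0=e^{2\pi iG}$. By (LR), $(V^-)^*U^-V^-\approx V_0^*U^-V_0$. The unitary $V_0$ is supported in $|x_2|\le2r$, so it commutes with $B^--B_0$. Hence
\[
V_0^*(Q-B^-)V_0=Q-B^-+T,\qquad T=-\int_0^{2\pi}e^{-i\theta G}\,\Xi\, e^{i\theta G}d\theta .
\]
By (LR) again, $G$ may be replaced by $\bar Q'$ in this integral. Thus $TP\approx-\sigma_{jk}P$.

The operator $T$ is supported in $|x_1|\le L/4+r$, away from $B^+$. Using integrality of the charge once more, we obtain
\[
V_0^*U^-V_0\,U^+P=e^{2\pi i(\bar Q+T)}P\approx e^{-2\pi i\sigma_{jk}}U^-U^+P .
\]
Cancelling $U^+$, which almost commutes with $P$, proves the claim.
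\end{proof}

\subsection{Counting flux patterns}
For $t\in\Z^L$, put $(\sigma t)_k=\sum_j\sigma_{jk}t_j$. We give $(\R/\Z)^L$ the sup-distance.

\begin{prop}\label{p:count}
There is $c_0>0$ with the following property. Let $M\ge1$ and $M/\eta\le\delta^{-c_0}$. Let $\mathcal T\subset\Z^L\cap[-M,M]^L$ be such that the points $\sigma t$, $t\in\mathcal T$, have mutual distances at least $\eta$ in $(\R/\Z)^L$. Then $|\mathcal T|\le2p$.
\end{prop}
\begin{proof}
We may assume $\eta\le1$. Let $\nu=CL^C\delta^c\le1$ bound the errors in Proposition \ref{p:weyl}. For $\psi\in\Ran P$, $D\in\mathbb N$ and $y\in(\R/\Z)^L$, define
\[
\psi_y=D^{-L/2}\sum_{n\in\{0,\dots,D-1\}^L}e^{-2\pi i\,n\cdot y}\,v_1^{n_1}\cdots v_L^{n_L}\psi .
\]
For a unit vector $\psi$, Parseval's identity gives
\[
\int\|\psi_y\|^2dy=1,\qquad \int\|(v_k-e^{2\pi iy_k})\psi_y\|^2dy\le\frac2D+(LD\nu)^2 .
\]
The two terms on the right come from the boundary values of $n_k$ and from reordering. Take $D=\lceil\nu^{-2/3}\rceil$ and sum over $k$. We find a point $y^0$ and a unit vector $\chi$ with $\|(v_k-e^{2\pi iy^0_k})\chi\|\le CL^{3/2}\nu^{1/3}$ for all $k$.

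The unit vectors $\chi^t=u_1^{t_1}\cdots u_L^{t_L}\chi$ then satisfy
\[
\big\|\big(v_k-e^{2\pi i(y^0+\sigma t)_k}\big)\chi^t\big\|\le\beta:=CL^{3/2}\nu^{1/3}+LM\nu .
\]
Now take $D=\lceil CL/\eta\rceil$ instead. For small $c_0$ we have $LD\beta\le1/10$. So $y\mapsto\chi^t_y$ is within $1/10$, in $L^2$, of $\chi^t$ times a product of normalized Dirichlet kernels centred at $y^0+\sigma t$.

Let $\mathcal B_t$ be the open box of radius $\eta/2$ about this point. The squared kernels give mass at most $C'L/(D\eta)\le1/10$ to its complement. Hence $\int_{\mathcal B_t}\|\chi^t_y\|^2dy\ge1/2$.

Define $E_t\ge0$ on $\Ran P$ by $\langle\psi,E_t\psi\rangle=\int_{\mathcal B_t}\|\psi_y\|^2dy$. The boxes are disjoint, so $\sum_tE_t\le1$. As in Nayak's coding bound \cite{Nay}, we conclude that $|\mathcal T|/2\le\sum_t\Tr E_t\le p$.
\end{proof}

\subsection{Quantization}

\begin{proof}[Proof of Theorem \ref{t:finite}]
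Let $M=\lceil e^{4(1+s)}\rceil+1$ and $\eta_\ell=C_1Me^{-\mu\ell/2}$. By (\ref{decay}), we can choose $C_1\ge1$ so that $M\sum_{|n|\ge\ell/2}|\sigma(n)|\le\eta_\ell$. Put $\ell_1=\lfloor(2c_0/\mu)\log(1/\delta)\rfloor$. Then $\ell_1\le Cw\le L/10$, and $M/\eta_\ell\le\delta^{-c_0}$ for $\ell\le\ell_1$.

\smallskip\noindent\emph{Step 1: approximate recurrences.}
Fix $1\le\ell\le\ell_1$. Consider the $M^\ell$ patterns with values in $\{0,\dots,M-1\}$ on a window of $\ell$ consecutive layers. We claim that two of them have images under $\sigma$ at distance at most $3\eta_\ell$.

Suppose not. Place $b=\lfloor L/2\ell\rfloor$ windows with at least $\ell$ layers between consecutive ones, and fill them independently. Two different fillings differ in some window. The difference in that window contributes more than $3\eta_\ell$, modulo $\Z$, at some layer $k$. By the choice of $\eta_\ell$, this layer is at distance less than $\ell/2$ from the window. All other windows together therefore contribute at most $\eta_\ell$ at $k$.

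Proposition \ref{p:count} now gives $M^{\ell b}\le2p\le e^{L(1+s)}$. Since $\ell b\ge L/4$, this contradicts the choice of $M$.

The difference of the two patterns defines an integer polynomial $K_\ell\ne0$ of degree less than $\ell$, with coefficients at most $M$ in modulus. The coefficients of $K_\ell S$ with exponents in $[-\ell,2\ell]$ are within $3\eta_\ell$ of integers. Let $N_\ell$ have these integers as coefficients. The remaining coefficients of $K_\ell S$ have total modulus at most $\ell\eta_\ell$. Thus
\begin{equation}\label{near}
\|K_\ell S-N_\ell\|_1\le13\,\ell\eta_\ell\le CMe^{-\mu\ell/3}.
\end{equation}

\smallskip\noindent\emph{Step 2: they define a single fraction.}
For $\ell<\ell_1$, (\ref{near}) gives
\[
\|K_\ell N_{\ell+1}-K_{\ell+1}N_\ell\|_1\le C\ell M^2e^{-\mu\ell/3}.
\]
This is less than $1$ for $\ell\ge\ell_0:=\lceil C(1+s)\rceil$, and then the integer polynomial on the left vanishes. Our hypothesis on $\delta$ ensures $\ell_0\le\ell_1$. So all $N_\ell/K_\ell$ with $\ell_0\le\ell\le\ell_1$ equal one fraction $F=N/K$ in lowest terms.

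Normalize $K$ to be an ordinary polynomial with $K(0)\neq0$. Since $\Z[z,z^{-1}]$ is factorial, $K_\ell=G_\ell K$ and $N_\ell=G_\ell N$ with $G_\ell\in\Z[z]$. Taking $\ell=\ell_0$ and using (\ref{mahler}) gives the stated bounds on exponents and coefficients.

\smallskip\noindent\emph{Step 3: removing the common factor.}
Let $f=KS-N$. By (\ref{decay}), $|f|\le\Lambda:=e^{C(1+s)}$ on the annulus $|\log|z||\le\mu/2$. Since $m(G_{\ell_1})\ge0$, (\ref{near}) gives
\[
m(f)\le m(G_{\ell_1}f)\le\log\Lambda+c\log\delta .
\]
The function $\log(|f|/\Lambda)$ is subharmonic and nonpositive on this annulus. Consider the half-annulus $1<|z|<e^{\mu/2}$. Seen from any point with $|z|=e^{\mu/4}$, harmonic measure has density at least $c(\mu)>0$ on the unit circle. Hence $|f|\le\Lambda\delta^{c}$ on $|z|=e^{\mu/4}$, with a smaller $c$. The same holds on $|z|=e^{-\mu/4}$, and therefore on the unit circle by the maximum principle.

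\smallskip\noindent\emph{Step 4: the denominator is not small.}
We show that $|K|\ge e^{-C(1+s)^2}$ on the unit circle. This is clear if $K$ is constant. Otherwise, the resultant of the coprime polynomials $K$ and $z^{2\ell_0}N$ is a nonzero integer. It equals $aK+bz^{2\ell_0}N$ for integer polynomials $a,b$. Hadamard's inequality for the Sylvester matrix gives $\|a\|_1,\|b\|_1\le e^{C(1+s)^2}$. On the unit circle $|N|\le C|K|+|f|$, so
\[
1\le e^{C(1+s)^2}\big(|K|+\Lambda\delta^c\big).
\]
The lower bound follows from the hypothesis on $\delta$. That hypothesis also absorbs the prefactor in $|S-F|=|f|/|K|\le e^{C(1+s)^2}\delta^c$, after halving $c$.

Finally, by Lemma \ref{l:sym}, the integer Laurent polynomial $N(z)K(1/z)-N(1/z)K(z)$ has modulus less than $1$ on the unit circle. So it vanishes, and $F\in\mathcal R$.
\end{proof}

From here on we identify $\Z^L$ with the ring $R_L=\Z[z]/(z^L-1)$. If $K$ has no zero on the unit circle, it is invertible on $\R^L$. The kernel of $K^{-1}$ then decays exponentially, uniformly in $L$, and
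\begin{equation}\label{order}
|R_L/KR_L|=\prod_{\zeta^L=1}|K(\zeta)|=(1+o(1))\,e^{L\,m(K)} .
\end{equation}
We also need the following observation.
\begin{itemize}
\item[(E)] If $y\in\R^L\setminus\Z^L$ and $Ky\in\Z^L$, then some $y_j$ is at distance at least $1/\|K\|_1$ from $\Z$.
\end{itemize}
Indeed, otherwise we could subtract an integer vector to make $|Ky|_\infty<1$. Then $Ky=0$, and so $y=0$.

\begin{proof}[Proof of Theorem \ref{t:limit}]
By (\ref{decay}), $S\to F$ uniformly on the unit circle. The fractions provided by Theorem \ref{t:finite} lie in a finite set, so they equal $F$ for large $L$. The Laurent coefficients of $F$ are finite sums of residues at algebraic points, hence algebraic. This proves (1).

For (2), consider the homomorphism $t\mapsto K^{-1}Nt$ from $R_L/KR_L$ to $(\R/\Z)^L$. Its image has order
\[
|R_L/KR_L|\,\big/\,|R_L/(K,N)| .
\]
The denominator is at most the order of $\Z[z,z^{-1}]/(K,N)$. This ring is finite: by coprimality it is zero or has Krull dimension zero, and it is finitely generated over $\Z$.

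By (E), distinct points of the image are at distance at least $1/\|K\|_1$. Each class has a representative with $|t|_\infty\le\|K\|_1$, obtained by rounding $K^{-1}t$. On these representatives, $\sigma t-K^{-1}Nt=O(L^{-\infty})$ by (1). Now apply Proposition \ref{p:count} with $M=\|K\|_1$ and $\eta=1/(2M)$, and use (\ref{order}).
\end{proof}

\subsection{The models}
We prove Theorem \ref{t:model}. Constants may now depend on $F=N/K$. Write $\bar A(z)=A(1/z)$. The integer Laurent polynomial $N\bar K=FK\bar K$ is symmetric, and $z^n+z^{-n}=(1+z^n)(1+z^{-n})-2$. Hence
\begin{equation}\label{squares}
F=\sum_f c_f\,\frac{A_f\bar A_f}{K\bar K},
\end{equation}
where the sum is finite, $c_f=\pm1$ and $A_f\in\Z[z]$. The construction works for any representation of the form (\ref{squares}) in which $K$ has no zero on the unit circle.

We couple Chern insulators to a Kitaev model \cite{Kit} with gauge group dual to $\mathcal G=R_L/KR_L$. For cyclic groups, this way of producing fractional charges is due to Levin, Burnell, Koch-Janusz and Stern \cite{LBKS}. The difficulty here is that $\ell^2(\mathcal G)$ is not given as a tensor product over the layers. The next lemma resolves it. Its ingredients resemble Rieffel's projections \cite{Rie} and the symbolic covers of algebraic dynamical systems \cite{ES}.

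Let $X(b)$ be translation by $b\in R_L$ on $\ell^2(\mathcal G)$. Let $\mathcal D\subset\ell^2(R_L)$ be spanned by the \emph{digit strings} $|E\rangle$ with $|E_j|\le\|K\|_1$ for all $j$. This is a chain of $L$ sites of fixed dimension. The \emph{class} of $E$ is its image in $\mathcal G$.

\begin{lemma}\label{l:code}
There are an isometry $\iota:\ell^2(\mathcal G)\to\mathcal D$, contractions $\hat X_j$ and operators $0\le\pi_j\le1$ on $\mathcal D$, all shift covariant, with the following properties.
\begin{enumerate}
\item $\iota|g\rangle$ is a combination of strings of class $g$. The operator $\pi_j$ preserves classes, and $\hat X_j$ shifts them by $z^j$.
\item $\pi_j\iota=0$ and $\sum_j\pi_j\ge1-\iota\iota^*$.
\item $\hat X_j\iota=\iota X(z^j)$ and $\hat X_j^*\iota=\iota X(-z^j)$.
\item $\hat X_j$ and $\pi_j$ are localized at $j$, with size and rate independent of $L$.
\end{enumerate}
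\end{lemma}
\begin{proof}
Use the coordinates $y=K^{-1}E$. A class $g$ becomes a product set $\prod_j(y_j+\Z)$, so $\ell^2(g)=\bigotimes_j\ell^2(y_j+\Z)$. Let $\varphi(y)=\cos(\pi y/2)$ for $|y|\le1$, and $\varphi(y)=0$ otherwise. This function is Lipschitz, and it restricts to a unit vector on each coset of $\Z$. Define
\[
\iota|g\rangle=\sum_{E\in g}\ \prod_j\varphi(y_j)\,|E\rangle .
\]
On its support $|y|_\infty<1$, so $\iota|g\rangle\in\mathcal D$.

Let $\Pi_j$ act on each $\ell^2(g)$ as the projection onto $\varphi$ in the $j$th factor. The $\Pi_j$ commute, and their product is $\iota\iota^*$. Let $\pi_j$ be the compression of $1-\Pi_j$ to $\mathcal D$. This gives (2).

The translation $E\mapsto E+z^k$ moves $y_j$ by $\Delta_j=(K^{-1})_{jk}$. In the $j$th factor it turns $\varphi$ into $a=\varphi(\cdot-\Delta_j)$. Follow it, in each factor, by the rotation
\[
R_j=1+2|\varphi\rangle\langle a|-\frac{|a+\varphi\rangle\langle a+\varphi|}{1+\langle a,\varphi\rangle},
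\]
which takes $a$ to $\varphi$. The result is a unitary on $\ell^2(R_L)$ that acts as $X(z^k)$ on the range of $\iota$. Its compression to $\mathcal D$ is $\hat X_k$. This gives (1) and (3).

For (4), note that $\langle a,\varphi\rangle\ge0$. Hence $\|R_j-1\|\le C|\Delta_j|\le Ce^{-c|j-k|}$. Both $R_j$ and $\Pi_j$ add bounded multiples of $z^jK$ to $E$, with coefficients that are uniformly Lipschitz in $y_j$.

Dropping the $R_j$ with $|j-k|>r/2$ costs $Ce^{-cr}$ in norm. For large $r$, the remaining operator does not change the digits beyond distance $r$ from $k$. It depends on them only through the $y_j$ with $|j-k|\le r/2$. On $\mathcal D$ these digits are bounded, so replacing them by zero changes each such $y_j$ by at most $Ce^{-cr}$. The result is supported within distance $r$ of $k$, and the total error is at most $Cre^{-cr}$. The same argument applies to $\pi_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:model}]
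\emph{Step 1: a gauge theory.}
Put a copy of $\ell^2(\mathcal G)$ on each oriented edge $e$ of the two-dimensional torus. At each vertex $v$, put two fermionic modes $\mathsf c_{v,f,j}$ for each species $f$ and layer $j$, with total occupation $n_{v,f,j}\in\{0,1,2\}$. Define
\[
\rho_v=\sum_{f,j}(n_{v,f,j}-1)z^jA_f\in R_L,\qquad D_v=(\dv g)_v+\rho_v\in\mathcal G .
\]
Let $\Pi^f_\pm(v)$ be the exponentially decaying kernels of the band projections of a two-band insulator on $\Z^2$. Choose it so that the lower band $\Pi^f_-$ has Hall conductance $c_f$. Define the two-component operators
\[
a^\pm_{v,f,j}=\sum_{v'\in\Z^2}\Pi^f_\pm(v-v')\,X_{[v,v']}(z^jA_f)\,\mathsf c_{v',f,j}.
\]
Here $X_{[v,v']}$ is the product of translations along the horizontal-then-vertical path from $v$ to $v'$, projected to the torus. Its signs are chosen so that $a^\pm_{v,f,j}$ changes $D$ only at $v$. With a sum over the two components understood, set
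\begin{align*}
H_0={}&\sum_{v,j}\big(1-\operatorname{Re}e^{2\pi i(K^{-1}D_v)_j}\big)+\sum_{\square,j}\big(1-\operatorname{Re}X_{\partial\square}(z^j)\big)\\
&+\sum_{v,f,j}\big((a^+_{v,f,j})^*a^+_{v,f,j}+a^-_{v,f,j}(a^-_{v,f,j})^*\big),
\end{align*}
where $\square$ runs over the plaquettes. All terms are nonnegative, and the three sums commute. By (E), the first sum is at least $c$ unless all $D_v=0$.

The joint eigenvectors $|\mathfrak a\rangle$ of the translations are labelled by connections $\mathfrak a$ with values in the dual group $\hat{\mathcal G}$. By (E) for $\bar K$, the second sum is at least $c$ unless $\mathfrak a$ is flat. If $\mathfrak a$ is flat, species $(f,j)$ sees a flat $U(1)$ connection. The twisted kernels $\Pi^f_\pm$ are then complementary projections of rank $L^2$. So the third sum has a unique zero mode $\Phi(\mathfrak a)$, with gap $1$, and $\sum_v\rho_v=0$ on it.

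Call a fermionic vector $\Phi$ neutral if $\sum_v\rho_v=0$ in $\mathcal G$ on it. On neutral vectors, let $\mathcal V_{\mathfrak a}\Phi$ be the normalized gauge average of $|\mathfrak a\rangle\otimes\Phi$. This map is an isometry. The kernel of $H_0$ has the orthonormal basis $\mathcal V_{\mathfrak a}\Phi(\mathfrak a)$, with one vector for each gauge class of flat connections. Thus $p=|\mathcal G|^2$, and the gap is at least $c$.

\smallskip\noindent\emph{Step 2: a local Hamiltonian.}
Replace each edge space by $\mathcal D$. Replace each translation by a corresponding product of the $\hat X_j$ and their adjoints. In the first sum, replace $D_v$ by $(\dv E)_v+\rho_v$. Finally, add all the $\pi_{e,j}$.

By Lemma \ref{l:code}, all terms are nonnegative and commute with the projection onto the range of $\bigotimes_e\iota$. On this range the Hamiltonian is $H_0$, and on its complement it is at least $1$. The terms are localized on $\Gamma$, since the digits are bounded and the kernels of $K^{-1}$ and $\Pi^f_\pm$ decay exponentially.

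Let $\mathcal S$ be the span of the configurations with all $D_v=0$. Every term preserves $\mathcal S$. On $\mathcal S$, the number
\begin{equation}\label{charge}
\big(K^{-1}((\dv E)_v+\rho_v)\big)_j
\end{equation}
is a bounded integer. We can compute it by truncating $K^{-1}$ at a fixed distance and rounding. This defines a bounded, finite-range, integer-valued function on all configurations.

Add a finite register to each site $(v,j)$, with an energy penalty unless it holds $0$. Conjugate by the commuting finite-range gates that add this function to the register cyclically. Let $q_{(v,j)}$ be the value of the register, whose range we take large enough to avoid overflow. We continue to write $\mathcal S$ for the image of $\mathcal S$ with empty registers. There, $q_{(v,j)}$ equals (\ref{charge}).

On $\mathcal S$, the charge of layer $j$ is $(K^{-1}\sum_v\rho_v)_j$. This commutes with every term and vanishes on the ground states. Now average each term over the group $U(1)^L$ generated by the layer charges. This preserves localization, the action on $\mathcal S$, the equation $HP=0$ and the inequality $H\ge cP^\perp$. We have obtained a translation invariant system that satisfies Assumption \ref{a:gap}. By (\ref{order}), $s\to2m(K)$.

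\smallskip\noindent\emph{Step 3: topological order.}
Let $w=\lfloor L^{1/6}\rfloor$, and let $O$ be supported in a cube of side $w$. Undoing the encoding gives an operator $O_0$ of the gauge theory with $\|O_0\|\le\|O\|$. It is supported above a square $\Sigma$ of side $w+C$. Without changing its ground state matrix elements, we may average it over gauge transformations. It commutes with the holonomies along loops that avoid $\Sigma$, so it is diagonal in the basis of Step 1.

Choose each $\mathfrak a$ trivial except on two cuts at distance at least $L/4$ from $\Sigma$. Then
\[
\mathcal V_{\mathfrak a}^*O_0\mathcal V_{\mathfrak a}=\sum_\xi\langle\mathfrak a|O_0\,\mathcal U(\xi)|\mathfrak a\rangle,
\]
where $\mathcal U(\xi)$ runs over the gauge transformations modulo constants. Only those $\xi$ that are constant outside $\Sigma$ contribute, and we normalize them to be trivial there. The sum is therefore an operator $O_1$ on the fermions above $\Sigma$ that does not depend on $\mathfrak a$. It conserves their total gauge charge, and any value of this charge can be neutralized outside $\Sigma$. Hence $\|O_1\|\le\|O\|$.

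Now turn off the $O(L)$ twist angles of $\Phi(\mathfrak a)$ continuously. The free fermion Hamiltonian keeps its gap, and its derivative is localized along the cuts. By Lemma \ref{l:local}, the expectation of $O_1$ changes by at most $Ce^{-cL}\|O\|$. So Assumption \ref{a:tqo} holds with $\epsilon=Ce^{-cL}$, and the sequence is admissible.

\smallskip\noindent\emph{Step 4: the conductances.}
We may compute within $\mathcal S$. Equalities in this step hold up to $Ce^{-cL}$. Summing (\ref{charge}) over a half torus gives
\[
Q^\alpha_j=Y^{\alpha,-}_j+Y^{\alpha,+}_j+\sum_{f,l}(K^{-1}A_f)_{jl}\,n^\alpha_{f,l}+\text{const}.
\]
Here $n^\alpha_{f,l}$ counts the fermions $(f,l)$ in the half torus. The operators $Y^{\alpha,\mp}_j$ are signed sums of $(K^{-1}E_e)_j$ over the edges crossing the cuts at $x_\alpha=0$ and $x_\alpha=L/2$.

Let $H(\theta)$ be the model in which hopping of species $(f,l)$ across the cut $x_\alpha=0$ acquires a phase $\theta^\alpha_{f,l}$. Its ground state projection $P(\theta)$ is spanned by the vectors $\mathcal V_{\mathfrak a}\Phi(\mathfrak a,\theta)$, where $\Phi(\mathfrak a,\theta)$ is the Slater determinant with the additional twist. By localization,
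\[
J^\alpha_j=i[H,Y^{\alpha,-}_j]+\sum_{f,l}(K^{-1}A_f)_{jl}\,\partial_{\theta^\alpha_{f,l}}H,
\]
and consequently
\[
\partial^\alpha_jP=-i[Y^{\alpha,-}_j,P]+\sum_{f,l}(K^{-1}A_f)_{jl}\,\partial_{\theta^\alpha_{f,l}}P .
\]
Insert this into the definition of $\sigma_{jk}$. The term with two $Y$'s vanishes because the $Y$'s commute. The mixed terms are multiples of $\partial_\theta\Tr(YP(\theta))$. They vanish too: invariance under the plaquette translations makes the class of $E_e$ uniformly distributed for every $\theta$, and this distribution determines the expectation of $(K^{-1}E_e)_j$ in the code.

The isometries $\mathcal V_{\mathfrak a}$ do not depend on $\theta$ and have orthogonal ranges. So the remaining term is the average over $\mathfrak a$ of the free fermion curvature, which is diagonal in $(f,l)$. For one species, $2\pi$ times this curvature is a Riemann sum for the integral of the analytic Berry curvature of the band \cite{NTW}. It equals $c_f$ up to an exponentially small error. We conclude that
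\[
\sigma_{jk}=\sum_{f,l}c_f\,(K^{-1}A_f)_{jl}(K^{-1}A_f)_{kl}+O(e^{-cL}).
\]
By (\ref{squares}), the limiting generating function is $F$.

For $F=1/(K\bar K)$, take a single species with $A_f=1$ and $c_f=1$. Then $s\to2m(K)=m(K\bar K)$, which is the rate in Theorem \ref{t:limit}(2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} J. E. Avron, R. Seiler, Phys. Rev. Lett. 54 (1985), 259.
\bibitem{BBDF} S. Bachmann, A. Bols, W. De Roeck, M. Fraas, \emph{Quantization of conductance in gapped interacting systems}, Ann. Henri Poincar\'e 19 (2018), 695; arXiv:1707.06491.
\bibitem{Rat} S. Bachmann, A. Bols, W. De Roeck, M. Fraas, \emph{Rational indices for quantum ground state sectors}, J. Math. Phys. 62 (2021), 011901; arXiv:2001.06458.
\bibitem{BCFO} S. Bachmann, M. Corbelli, M. Fraas, Y. Ogata, \emph{Tensor category describing anyons in the quantum Hall effect and quantization of conductance}, preprint (2024).
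\bibitem{CLM} X. Chen, H. T. Lam, X. Ma, \emph{Ground state degeneracy of infinite-component Chern--Simons--Maxwell theories}, arXiv:2306.00291.
\bibitem{Dr} A. Drouot, \emph{Fractional Hall conductance in quantum spin systems}, arXiv:2612.10740.
\bibitem{ES} M. Einsiedler, K. Schmidt, \emph{Markov partitions and homoclinic points of algebraic $\Z^d$-actions}, Proc. Steklov Inst. Math. 216 (1997), 259.
\bibitem{FHKK} S. T. Flammia, J. Haah, M. J. Kastoryano, I. H. Kim, \emph{Limits on the storage of quantum information in a volume of space}, arXiv:1610.06169.
\bibitem{Haah} J. Haah, \emph{A degeneracy bound for homogeneous topological order}, arXiv:2009.13551.
\bibitem{HM} M. B. Hastings, S. Michalakis, Commun. Math. Phys. 334 (2015), 433.
\bibitem{HW} M. B. Hastings, X.-G. Wen, Phys. Rev. B 72 (2005), 045141.
\bibitem{Jin} S. Jin, H. Lim, Y. Kim, G. Y. Cho, \emph{Three-dimensional non-foliated fractional quantum Hall phases with irrational anyons in twisted van der Waals multilayers}, arXiv:2607.13127.
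\bibitem{KS} A. Kapustin, N. Sopenko, J. Math. Phys. 61 (2020), 101901.
\bibitem{Kim} I. H. Kim, \emph{Long-range entanglement is necessary for a topological storage of quantum information}, arXiv:1304.3925.
\bibitem{Kit} A. Kitaev, Ann. Phys. 303 (2003), 2.
\bibitem{LBKS} M. Levin, F. J. Burnell, M. Koch-Janusz, A. Stern, Phys. Rev. B 84 (2011), 235145.
\bibitem{Ma} X. Ma, W. Shirley, M. Cheng, M. Levin, J. McGreevy, X. Chen, \emph{Fractonic order in infinite-component Chern--Simons gauge theories}, arXiv:2010.08917.
\bibitem{Mah} K. Mahler, \emph{An application of Jensen's formula to polynomials}, Mathematika 7 (1960), 98.
\bibitem{NSY} B. Nachtergaele, R. Sims, A. Young, J. Math. Phys. 60 (2019), 061101.
\bibitem{NSYf} B. Nachtergaele, R. Sims, A. Young, Contemp. Math. 717 (2018), 93.
\bibitem{NPS} J. D. Naud, L. P. Pryadko, S. L. Sondhi, Phys. Rev. Lett. 85 (2000), 5408.
\bibitem{Nay} A. Nayak, \emph{Optimal lower bounds for quantum automata and random access codes}, Proc. 40th FOCS (1999), 369.
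\bibitem{NTW} Q. Niu, D. J. Thouless, Y.-S. Wu, Phys. Rev. B 31 (1985), 3372.
\bibitem{QJM} X. Qiu, R. Joynt, A. H. MacDonald, Phys. Rev. B 40 (1989), 11943.
\bibitem{Rie} M. A. Rieffel, Pacific J. Math. 93 (1981), 415.
\bibitem{Sal} R. Salem, \emph{Algebraic numbers and Fourier analysis}, Heath, 1963.
\bibitem{Wat} H. Watanabe, Phys. Rev. B 98 (2018), 155137.
\end{thebibliography}
\end{document}
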